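\documentclass[11pt]{amsart}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\U}{\mathcal U}
\newcommand{\Uzero}{\mathcal U_0}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\thetaC}{\underline{\C}}
\newcommand{\thetaR}{\underline{\R}}
\newcommand{\wt}{\widetilde}

\title{A short proof that a simple C$^*$-algebra need not be $K_1$-injective}
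\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Toms's theorem that there is a simple unital AH
algebra $A$ with $K_1(A)=0$ for which $\U(A)/\Uzero(A)$ has an element of
order two.  We run Villadsen's construction over quaternionic projective
spaces and follow only the first column of a unitary.  A null-homotopy of
the distinguished unitary would force the Steenrod square of a Thom class
to be nonzero, although it lies in a group which vanishes for reasons of
degree.  No bordism, transversality or Schubert calculus is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a unital $C^*$-algebra, $\U(A)$ its unitary group, and
$\Uzero(A)$ the component of the identity.  One calls $A$
\emph{$K_1$-injective} when the natural map
\[
 \U(A)/\Uzero(A)\longrightarrow K_1(A)
\]
has trivial kernel.  Whether this holds for all simple $A$ was asked in
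\cite{Blackadar98} and again in \cite[Problem LIX]{STW}.

It does hold for algebras of stable rank one \cite{Rieffel87}, for purely
infinite simple algebras \cite{Cuntz81}, and for $\mathcal Z$-stable
algebras \cite{Jiang97}; see \cite{EHSSTW} for recent results on pure
algebras.  On the other hand, Villadsen found a simple algebra for which the
map is not surjective \cite{Villadsen02}, and Toms recently settled the
question of injectivity as follows.

\begin{theorem}[Toms \cite{Toms26}]\label{thm:main}
There is a simple, separable, unital, infinite-dimensional, nuclear AH
algebra $A$ such that $K_1(A)=0$ and $\U(A)/\Uzero(A)$ has an element of
order exactly two.  In particular, $A$ is not $K_1$-injective.
\end{theorem}

Our aim is a short proof of this theorem, using no result of \cite{Toms26}.
We begin, as Toms does, with the essential map $u:S^4\to SU(2)$, and we
place it in an inductive system of the kind invented by Villadsen
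\cite{Villadsen99}.  At a finite stage $u$ becomes, up to homotopy, the
automorphism $u\oplus1_Q$ of a bundle $\thetaC^2\oplus Q$ over $S^4\times X$.
The whole difficulty is to show that this automorphism is not
null-homotopic.  Toms makes unitaries transverse to the block-diagonal
ones, equips the resulting four-manifolds with spin structures, and proves
that their spin bordism classes give a homotopy invariant.  He then
evaluates the invariant over products of Grassmannians.

We make two changes.  First, we discard all of the unitary except its first
column, which is the suspended Hopf map $\eta$.  A null-homotopy of
$u\oplus 1_Q$ then gives a map from $\Sigma\CP^2\times X$ to the sphere
bundle of $\thetaC^2\oplus Q$.  Second, we take $X$ to be a product of
quaternionic projective spaces, so that its cohomology lives in degrees
divisible by four.  The operation $\Sq^2$ detects $\eta$ and cannot see
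such an $X$, and one application of the Cartan formula shows that the map
does not exist.

The detection of $\eta$ by $\Sq^2$ is Steenrod's \cite{Steenrod47}; our
argument is a version of his with parameters.  The use of twisted point
evaluations to keep an Euler class nonzero is Villadsen's, and the routine
passage to the limit follows the plan of \cite{Toms26}.  Ravnanger,
R{\o}rdam and Toyota \cite{RRT} also test a path of unitaries on a single
unit vector, with a fixed-point theorem as the obstruction, to show that
properly infinite algebras need not be $K_1$-injective.  We recall as well,
but cannot give a reference for, an informal approach to Problem LIX
through the parity of a top Chern number on a mapping torus, with complex
projective spaces as parameters.  That approach is not used here.

Section~\ref{sec:prelim} lists the textbook topology we need, and
Section~\ref{sec:finite} proves the obstruction.
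Section~\ref{sec:system} builds the algebra, and Section~\ref{sec:limit}
finishes the proof.

\section{Preliminaries: the Hopf map and Thom classes}\label{sec:prelim}

All cohomology has coefficients in $\Z/2$.  Underlines denote trivial
bundles, and pullbacks along coordinate projections are omitted from the
notation.

\subsection{The suspended Hopf map}

The Steenrod squares $\Sq^k:H^m\to H^{m+k}$ are natural homomorphisms which
commute with suspension.  They satisfy $\Sq^2x=x^2$ for $x\in H^2$, and the
Cartan formula
\begin{equation}\label{eq:cartan}
 \Sq^2(x\times y)=\Sq^2x\times y+\Sq^1x\times\Sq^1y+x\times\Sq^2y;
\end{equation}
see \cite[Section 4.L]{Hatcher}.

Let $\eta:S^4\to S^3$ be the suspension of the Hopf map.  It generates
$\pi_4(S^3)\cong\Z/2$ \cite[Corollary 4J.4]{Hatcher}.  The mapping cone of
the Hopf map is $\CP^2$, so
\[
 C=S^3\cup_\eta D^5
\]
is homotopy equivalent to $\Sigma\CP^2$.  Hence $H^*(C)$ has a basis
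$1,\alpha,\beta$ in degrees $0,3,5$, and
\begin{equation}\label{eq:sq}
 \Sq^2\alpha=\beta.
\end{equation}
The class $\alpha$ restricts to the generator of $H^3(S^3)$, which we also
call $\alpha$.

Regard $S^3$ as the unit sphere of $\C^2$ and put $\xi=(1,0)$.  The first
column map $g\mapsto g\xi$ is a homeomorphism $SU(2)\to S^3$, so we may
define
\[
 u:S^4\longrightarrow SU(2)\qquad\text{by}\qquad u(y)\xi=\eta(y).
\]
Pointwise multiplication induces the group law of $\pi_4(SU(2))\cong\Z/2$.
Therefore $u^2$ is null-homotopic.

\subsection{Thom classes and Euler classes}

We use the following facts from \cite[\S\S8--12 and \S18]{MS}.  Let $V$ be a
real vector bundle of rank $n$ over a finite CW complex $X$.  Its Thom space
$\Th(V)$ is the one-point compactification of its total space.
Multiplication by the Thom class $\tau_V\in\wt H^n(\Th(V))$ gives
isomorphisms
\begin{equation}\label{eq:thom}
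 H^k(X)\cong\wt H^{n+k}(\Th(V)).
\end{equation}
We have $\Th(\thetaR^3\oplus V)=S^3\wedge\Th(V)$, and the Thom class of
$\thetaR^3\oplus V$ is the threefold suspension of $\tau_V$.

The mod two Euler class $e(V)\in H^n(X)$ is the pullback of $\tau_V$ along
the zero section.  It is natural, it equals $1$ when $n=0$, and
$e(V\oplus W)=e(V)e(W)$.  If $n>0$ and $S(V)$ is the unit sphere bundle,
then the Gysin sequence
\begin{equation}\label{eq:gysin}
 H^{k+n-1}(S(V))\longrightarrow H^k(X)\xrightarrow{\ e(V)\ }H^{k+n}(X)
\end{equation}
is exact.  For a complex bundle, all of this refers to the underlying real
bundle.

\section{The finite-stage obstruction}\label{sec:finite}

For a Hermitian bundle $E$ over a compact space, $\Gamma(\End E)$ denotes
the $C^*$-algebra of continuous endomorphisms of $E$.

\begin{theorem}\label{thm:finite}
Let $X$ be a connected finite CW complex whose cells all have dimension
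divisible by four, and let $Q\to X$ be a Hermitian complex vector bundle with
$e(Q)\neq0$.  Let $E$ be the bundle $\thetaC^2\oplus Q$ over $S^4\times X$.
Then the unitary
\[
 w(y,x)=u(y)\oplus1_{Q_x}\qquad(y\in S^4,\ x\in X)
\]
does not belong to $\Uzero(\Gamma(\End E))$.
\end{theorem}

\begin{proof}
Let $n$ be the real rank of $Q$.  Since $0\neq e(Q)\in H^n(X)$, four divides
$n$.  Let $S$ be the unit sphere bundle of $\thetaC^2\oplus Q$ over $X$.  It
contains $S^3\times X$, the sphere bundle of $\thetaC^2$.

\smallskip\noindent
\emph{The Thom class.}
Write $\C^2=\R\xi\oplus\R^3$.  Stereographic projection from $(\xi,0)$ in
each fiber gives a continuous map
\[
 q:S\longrightarrow T:=\Th(\thetaR^3\oplus Q)=S^3\wedge\Th(Q),
\]
which sends the poles $(\xi,0)$ to the point at infinity.  On $S^3\times X$
it is $(v,x)\mapsto v\wedge0_x$, where $0_x$ is the zero of $Q_x$.  So the
Thom class $\tau\in H^{n+3}(T)$ satisfies
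\begin{equation}\label{eq:restriction}
 (q^*\tau)|_{S^3\times X}=\alpha\times e(Q).
\end{equation}
Moreover $H^{n+5}(T)\cong H^2(X)=0$ by \eqref{eq:thom}, and so
\begin{equation}\label{eq:vanishing}
 \Sq^2\tau=0.
\end{equation}

\smallskip\noindent
\emph{The first column.}
Suppose that $(w_t)_{t\in[0,1]}$ is a path of unitaries with $w_0=1$ and
$w_1=w$.  Define
\[
 D^5\times X\longrightarrow S,\qquad
 (ty,x)\longmapsto w_t(y,x)(\xi,0)\qquad(y\in S^4,\ 0\le t\le1).
\]
This is well defined and continuous, because the value at $t=0$ does not
depend on $y$.  At $t=1$ the value is $(\eta(y),x)\in S^3\times X$.  Thus
the inclusion of $S^3\times X$ in $S$ extends to a map
\[
 f:C\times X\longrightarrow S.
\]

\smallskip\noindent
\emph{The contradiction.}
The groups $H^{n+3}(X)$ and $H^{n-2}(X)$ vanish, so the K\"unneth theorem
gives $H^{n+3}(C\times X)=\alpha\times H^n(X)$.  This group restricts
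injectively to $S^3\times X$.  By \eqref{eq:restriction}, therefore,
$f^*q^*\tau=\alpha\times e(Q)$.  The classes $\Sq^1e(Q)$ and $\Sq^2e(Q)$ are
zero, as their degrees are not divisible by four.  Now \eqref{eq:vanishing},
\eqref{eq:cartan} and \eqref{eq:sq} give
\[
 0=f^*q^*\Sq^2\tau=\Sq^2\bigl(\alpha\times e(Q)\bigr)=\beta\times e(Q).
\]
The last class is nonzero by the K\"unneth theorem, a contradiction.
\end{proof}

\section{The Villadsen-type inductive system}\label{sec:system}

\subsection{Multiplicity bundles and evaluation points}

The space $\HP^N$ of right quaternionic lines in $\HH^{N+1}$ has one cell in
each of the dimensions $0,4,\ldots,4N$.  Restricting scalars to
$\C\subseteq\HH$ makes its tautological bundle $\zeta_N$ a Hermitian complex
bundle of rank two.

\begin{lemma}\label{lem:euler}
For every $N\geq1$ we have $e(\zeta_N)^N\neq0$.
\end{lemma}

\begin{proof}
The sphere bundle of $\zeta_N$ is $S^{4N+3}$.  By \eqref{eq:gysin},
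multiplication by $e(\zeta_N)$ is injective on $H^k(\HP^N)$ for
$0\leq k<4N$.  Apply it $N$ times to $1$.
\end{proof}

For $i\geq1$ put
\[
 N_i=2\cdot3^{i-1},\qquad
 X_i=\prod_{1\le j<i}\HP^{N_j},\qquad
 Y_i=S^4\times X_i,
\]
so that $X_1$ is a point.  In the compact metrizable space
$Y_\infty=S^4\times\prod_{j\geq1}\HP^{N_j}$, choose a sequence $(z_j)$ which
visits each point of a countable dense set infinitely often.  A bundle or
section over $Y_i$ is evaluated at $z_j$ by means of the projection
$Y_\infty\to Y_i$.

We define Hermitian bundles $Q_i$ over $X_i$ and $E_i=\thetaC^2\oplus Q_i$
over $Y_i$ recursively.  Let $Q_1=0$.  Given $Q_i$, let $V_i$ be the fiber of
$E_i$ at $z_i$, and set
\[
 Q_{i+1}=Q_i\oplus(V_i\otimes\zeta_{N_i}),
 \qquad\text{so that}\qquad
 E_{i+1}=E_i\oplus(V_i\otimes\zeta_{N_i}).
\]
The rank of $E_i$ triples at each step, so $\dim V_i=N_i$.  Hence
$V_i\otimes\zeta_{N_i}$ is a sum of $N_i$ copies of $\zeta_{N_i}$, and
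\[
 e(Q_{i+1})=e(Q_i)\times e(\zeta_{N_i})^{N_i}.
\]
Starting from $e(Q_1)=1$, Lemma~\ref{lem:euler} and the K\"unneth theorem
show that $e(Q_i)\neq0$ for all $i$.  Every pair $(X_i,Q_i)$ therefore
satisfies the hypotheses of Theorem~\ref{thm:finite}.

\subsection{The connecting maps}

Let $A_i=\Gamma(\End E_i)$, and define unital injective $*$-homomorphisms
$\phi_i:A_i\to A_{i+1}$ by
\[
 \phi_i(a)(y,p)=a(y)\oplus\bigl(a(z_i)\otimes1_{(\zeta_{N_i})_p}\bigr)
 \qquad(y\in Y_i,\ p\in\HP^{N_i}).
\]
Write $\phi_{i,j}:A_i\to A_j$ for the composites, and put
$A=\varinjlim(A_i,\phi_i)$.  Each $A_i$ is a full corner of a matrix algebra
over $C(Y_i)$.  Thus $A$ is a separable, unital, nuclear AH algebra.  It is
infinite-dimensional because it contains $A_1=M_2(C(S^4))$.

\subsection{Simplicity and the \texorpdfstring{$K_1$}{K1}-group}

\begin{proposition}\label{prop:simple}
The algebra $A$ is simple, and $K_1(A)=0$.
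\end{proposition}

\begin{proof}
Let $I$ be a nonzero closed ideal of $A$.  Then $I$ contains a nonzero
element $a$ of some $A_i$, for otherwise the quotient map would be isometric
on every $A_i$, and hence on $A$.  Every tail of $(z_j)$ is dense, so
$a(z_j)\neq0$ for some $j\geq i$.  The operator $\phi_{i,j}(a)(z_j)$ has
$a(z_j)$ as a direct summand, so it too is nonzero.  It follows that
$\phi_{i,j+1}(a)$ is nonzero at every point of $Y_{j+1}$.  Since the
irreducible representations of $A_{j+1}$ are the point evaluations, this
element lies in no proper closed ideal of $A_{j+1}$.  Hence $1\in I$.

A finite complex with only even-dimensional cells has $K^1=0$
\cite[\S2.5]{Atiyah}.  By Morita invariance, $K_1(A_i)\cong K^1(Y_i)=0$, and
continuity of $K_1$ gives $K_1(A)=0$.
\end{proof}

\section{Passage of the obstruction to the limit}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
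It remains to show that the class of $u\in A_1\subseteq A$ has order two in
$\U(A)/\Uzero(A)$.  We already know that $u^2\in\Uzero(A_1)$, so we need only
show that $u\notin\Uzero(A)$.

Let $w_i=u\oplus1_{Q_i}\in\U(A_i)$.  Joining $w_i(z_i)$ to $1$ in the
connected group $U(V_i)$ gives a path of unitaries from
\[
 \phi_i(w_i)=w_i\oplus\bigl(w_i(z_i)\otimes1\bigr)
 \qquad\text{to}\qquad w_i\oplus1=w_{i+1}.
\]
As $w_1=u$, induction shows that $\phi_{1,j}(u)$ is homotopic to $w_j$.  By
Theorem~\ref{thm:finite},
\begin{equation}\label{eq:never}
 \phi_{1,j}(u)\notin\Uzero(A_j)\qquad\text{for all }j.
\end{equation}

We use two elementary facts about a unital $C^*$-algebra
\cite[Section 2.1]{RLL}: $\Uzero$ consists of the finite products of
exponentials of skew-adjoint elements, and unitaries at distance less than
two are homotopic.  Suppose that $u\in\Uzero(A)$, and write
$u=\exp(h_1)\cdots\exp(h_m)$ with each $h_k\in A$ skew-adjoint.
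Approximating the $h_k$ by skew-adjoint elements of a common $A_j$, we obtain
$v\in\Uzero(A_j)$ with $\|\phi_{1,j}(u)-v\|<2$.  Then
$\phi_{1,j}(u)\in\Uzero(A_j)$, contrary to \eqref{eq:never}.
\end{proof}

\section{Further perspective}

The finite-stage theorem of \cite{Toms26} concerns a bundle $Q$ of complex
rank $r$ over a closed simply connected spin manifold of dimension $4r$, and
it requires $\langle c_r(Q)^2,[X]\rangle$ to be odd.  The square appears
because a block with two rows has to vanish.  Following a single column, we
need only $e(Q)\neq0$.  The base need not be a manifold, and its dimension
need not match the rank of $Q$.

In exchange we ask for gaps in the cohomology of $X$, which the
Grassmannians of \cite{Toms26} do not have.  So our algebra is built on
different spaces, and Theorem~\ref{thm:finite} does not apply to Toms's own
building blocks.  Complex projective spaces would not serve in our argument
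either: the groups $H^2(X)$ and $H^{n-2}(X)$ would no longer vanish.

\begin{thebibliography}{99}

\bibitem{Atiyah}
M.~F. Atiyah, \emph{$K$-theory}, W.~A. Benjamin, New York, 1967.

\bibitem{Blackadar98}
B.~Blackadar, \emph{$K$-theory for operator algebras}, second ed., Cambridge
University Press, 1998.

\bibitem{Cuntz81}
J.~Cuntz, \emph{$K$-theory for certain $C^*$-algebras}, Ann. of Math. (2)
\textbf{113} (1981), 181--197.

\bibitem{EHSSTW}
S.~Evington, S.~Hua, C.~Schafhauser, A.~Seth, A.~Tikuisis, and S.~White,
\emph{Regular simple nuclear $C^*$-algebras}, arXiv:2610.09390.

\bibitem{Hatcher}
A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{Jiang97}
X.~Jiang, \emph{Nonstable $K$-theory for $\mathcal Z$-stable
$C^*$-algebras}, preprint, 1997.

\bibitem{MS}
J.~W. Milnor and J.~D. Stasheff, \emph{Characteristic classes}, Annals of
Mathematics Studies 76, Princeton University Press, 1974.

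\bibitem{RRT}
A.~G. Ravnanger, M.~R{\o}rdam, and R.~Toyota, \emph{Proper infiniteness does
not imply $K_1$-injectivity}, arXiv:2612.11305.

\bibitem{Rieffel87}
M.~A. Rieffel, \emph{The homotopy groups of the unitary groups of
noncommutative tori}, J. Operator Theory \textbf{17} (1987), 237--254.

\bibitem{RLL}
M.~R{\o}rdam, F.~Larsen, and N.~J. Laustsen, \emph{An introduction to
$K$-theory for $C^*$-algebras}, Cambridge University Press, 2000.

\bibitem{STW}
C.~Schafhauser, A.~Tikuisis, and S.~White, \emph{Nuclear $C^*$-algebras: 99
problems}, arXiv:2506.10902.

\bibitem{Steenrod47}
N.~E. Steenrod, \emph{Products of cocycles and extensions of mappings}, Ann.
of Math. (2) \textbf{48} (1947), 290--320.

\bibitem{Toms26}
A.~S. Toms, \emph{A simple $C^*$-algebra which is not $K_1$-injective},
arXiv:2609.09535.

\bibitem{Villadsen99}
J.~Villadsen, \emph{On the stable rank of simple $C^*$-algebras}, J. Amer.
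Math. Soc. \textbf{12} (1999), 1091--1102.

\bibitem{Villadsen02}
J.~Villadsen, \emph{Comparison of projections and unitary elements in simple
$C^*$-algebras}, J. Reine Angew. Math. \textbf{549} (2002), 23--45.

\end{thebibliography}

\end{document}
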